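\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\TT}{\mathbf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\title{Euler obstructions and Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Fernandes and Takeuchi for the
Euler obstructions of complete intersections with possibly non-isolated
singular points. It starts from the classical recursion for Euler
obstructions and uses no sheaves, characteristic cycles or counts of
critical points. The Thom condition is needed only along one line, and
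the proof applies also to smoothable varieties.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the main theorem of
Fernandes and Takeuchi \cite[Theorem 1.3]{FT26} by elementary topology.
Euler obstructions go back to Kashiwara \cite{Kas73} and MacPherson
\cite{Mac74}. At an isolated singular point of a complete intersection,
the Euler obstruction is the Euler characteristic of the Milnor fiber
of a generic hyperplane section (see e.g.\ \cite{Dub78}, \cite{Kas83}).
The theorem of \cite{FT26} extends this to non-isolated singular points.
Its proof there constructs a perverse sheaf by Verdier specialization,
computes the characteristic cycle by the limit formula of \cite{FKT26}
and Morse theory, and concludes by the Riemann-Hilbert correspondence
and Kashiwara's index theorem.

\medskip
To state the result, let $X\subset\CC^n$ be open and
$f\colon X\longrightarrow\CC^d$ a holomorphic map defining a reduced
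complete intersection $Y=f^{-1}(0)\ni 0$ of dimension $n-d\geq 1$. Let
$Y=\bigsqcup_{\alpha\in A}Y_\alpha$ be a complex analytic Whitney
stratification with connected strata, one of which is
$Y_{\alpha_0}=\{0\}$. We fix $a\in\CC^d$, set $Z_t=f^{-1}(ta)$ for
$t\in\CC$, and assume throughout the Thom condition along $\CC a$:
\begin{enumerate}
\item[(T)] For $0<|t|\ll1$ the point $ta$ is a regular value of $f$.
If $0\neq t_i\to0$, $Z_{t_i}\ni x_i\to x\in Y_\alpha$ and
$T_{x_i}Z_{t_i}\to\TT$, then $\TT\supset T_xY_\alpha$.
\end{enumerate}
We write $B(p;\e)$ for the \emph{closed} ball of center $p$ and radius
$\e$. The Milnor fiber at $p\in Y$ in a complex affine subspace
$W\ni p$ is
\begin{equation}
M_{Y\cap W,p}=B(p;\e)\cap W\cap Z_t\qquad(0<t\ll\e\ll1).
\end{equation}
We call $W$ a normal slice at $p\in Y_\alpha$ if it has dimension
$n-\dim Y_\alpha$ and is transversal to $Y_\alpha$ at $p$. A hyperplane
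$H\subset W$ through $p$ is called generic if the following hold.
\begin{enumerate}
\item[(G1)] $H$ contains no limit at $p$ of tangent spaces of
$Y_\beta\cap W$ for $\beta\neq\alpha$.
\item[(G2)] On some neighborhood of $p$, the subspace $H$ is
transversal to $Z_t$ in $\CC^n$ for all $0<t\ll1$.
\end{enumerate}
Let $A'$ be the set of $\alpha\neq\alpha_0$ such that
$0\in\overline{Y_\alpha}$ and $\dim Y_\alpha<\dim Y$.

\begin{theorem}[{\cite[Theorem 1.3]{FT26}}]\label{thm-main}
Let $H\subset\CC^n$ be a generic hyperplane through the origin. For each
$\alpha\in A'$ take any point $p_\alpha\in Y_\alpha$, any normal slice
$W_\alpha$ at $p_\alpha$ and any generic hyperplane
$H_\alpha\subset W_\alpha$ through $p_\alpha$. Then we have
\begin{equation}
\Eu_Y(0)=\chi(M_{Y\cap H,0})-\sum_{\alpha\in A'}
\bigl\{\chi(M_{Y\cap W_\alpha,p_\alpha})
-\chi(M_{Y\cap H_\alpha,p_\alpha})\bigr\}\cdot
\Eu_{\overline{Y_\alpha}}(0).
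\end{equation}
\end{theorem}

Our hypotheses follow from those of \cite{FT26}. Indeed, the Thom
condition in the direction $a$ of \cite[Definition 4.1]{FT26} requires
(T) on an open cone around $\CC^*a$. Condition (G1) is part of the
genericity required in \cite[Section 6]{FT26}, and (G2) follows from the
assumption there that $a$ is outside the tangent cones of the
discriminants of $f|_H$ and $f|_{H_\alpha}$. That $Y$ is reduced and of
positive dimension is implicit in \cite{FT26}. The Milnor fibers there
are the interiors of ours and have the same homotopy type.

\medskip
The proof runs as follows. We expand the function
$\mu(p)=\chi(M_{Y,p})$ in Euler obstructions. By the recursion which
characterizes Euler obstructions, the coefficient of
$\Eu_{\overline{Y_\alpha}}$ is $\mu(p_\alpha)$ minus the Euler integral
of $\mu$ over a complex link of $Y_\alpha$. This integral is the Euler
characteristic of a section of the Milnor fiber by a hyperplane parallel
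to $H_\alpha$. Finally we slide this hyperplane back to $H_\alpha$, which
is possible because a curve does not disconnect a complex surface.
Apart from the recursion, the tools are triangulation and the theorems
of Mayer-Vietoris, Ehresmann and Remmert.

The ideas behind these steps are classical. The function $\mu$ is the
specialization of the constant function in the sense of Verdier
\cite{Ver81}, and Propositions \ref{prop-int} and \ref{prop-slice} are
forms of its known properties (see also \cite{PP95}). The coefficients
are the normal Morse indices of \cite[Section 2.2]{ST10}. The curve is
the discriminant used by L\^e \cite{Le73}, and the comparison of
parallel sections is known in terms of iterated nearby cycles (see
\cite{Mas08} and \cite[Section 4]{MPT22}). The conormal approach
underlying \cite{FT26} goes back to Sabbah \cite{Sab85} and Ginsburg
\cite{Gin86} (see also \cite{Lia26}). What we add is the observation that
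these steps suffice and have direct elementary proofs, which we give
in full.

\section{Preliminaries on strata and Euler obstructions}

Let $C$ be a compact subanalytic set and $\varphi$ a subanalytically
constructible function. Its Euler integral is
$\int_C\varphi\,d\chi=\sum_\sigma(-1)^{\dim\sigma}\varphi(\sigma)$,
where $\sigma$ runs through the open simplices of any subanalytic
triangulation of $C$ adapted to $\varphi$ (see
\cite[Section 9.7]{KS90}). If $K$ is a sufficiently small closed ball of
center $p$ in an affine subspace, the local conic structure of
subanalytic sets gives
\begin{equation}\label{eq-cone}
\int_K\varphi\,d\chi=\varphi(p).
\end{equation}

We extend $\Eu_{\overline{Y_\beta}}$ by zero to $X$. It is constant on
each stratum and equal to $1$ on $Y_\beta$, and $\Eu_Y$ is the sum of the
$\Eu_{\overline{Y_\beta}}$ with $\dim Y_\beta=\dim Y$. Given a normal
slice $W$ at $p\in Y_\alpha$ and a hyperplane $H\subset W$ through $p$,
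we write $H=\ell^{-1}(0)$ with $\ell\colon W\longrightarrow\CC$ affine
and set
\begin{equation}
K_b=B(p;\e)\cap\ell^{-1}(b)\qquad(b\in\CC).
\end{equation}

\begin{theorem}[{Dubson, Brasselet-L\^e-Seade
\cite[Theorem 3.1]{BLS00}}]\label{thm-rec}
If $H$ satisfies {\rm(G1)}, then for $0<|b|\ll\e\ll1$ we have
\begin{equation}\label{eq-rec}
\Eu_{\overline{Y_\beta}}(p)-\int_{K_b}\Eu_{\overline{Y_\beta}}\,d\chi
=\begin{cases}1&(\beta=\alpha),\\ 0&(\beta\neq\alpha).\end{cases}
\end{equation}
\end{theorem}

See \cite[Section 2.2]{ST10} for this formulation and \cite{Sch02} for
the condition (G1), applied to $\overline{Y_\beta}\cap W$. The identity
\eqref{eq-rec} involves only the stratified set $Y$. It is the
hyperplane form of Kashiwara's recursion, which serves as the definition
of Euler obstructions in \cite[Section 2]{FT26}.

\medskip
From now on, balls and spheres lie in complex affine subspaces, are
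contained in $X$ and have positive radius. Transversality is taken in
$\CC^n$, and the tangent space of a closed ball at each of its points is
the direction of its affine subspace. We call a closed ball $K$
\emph{admissible} if both $K$ and $\partial K$ are transversal to all
strata. We record a standard consequence of the Whitney conditions.

\begin{lemma}\label{lem-whitney}
Let $W$ be a normal slice at $p\in Y_\alpha$.
\begin{enumerate}
\item[\rm(i)] There exists $\e_0>0$ such that
$K(q,\e)=B(q;\e)\cap(W+q-p)$ is admissible for all $q\in Y_\alpha$ near
$p$ and $0<\e\leq\e_0$.
\item[\rm(ii)] If $H$ satisfies {\rm(G1)} and $0<|b|\ll\e\ll1$, then
$\partial K_0$ is transversal to all strata and $K_b$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_\beta\ni x_i\to p$ and $T_{x_i}Y_\beta\to\TT$. By Whitney (a),
$\TT\supset T_pY_\alpha$, so $\TT$ is transversal to $W$. If
$x_i\in W\setminus\{p\}$, then the tangent spaces of $Y_\beta\cap W$ tend
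to the intersection of $\TT$ with the direction of $W$. In this case
$\TT$ is transversal also to $H$, by (G1). This proves the
transversality of the balls in (i) and (ii).

Let $L$ be the direction of $W$ in case (i) and that of $H$ in case (ii).
Suppose that $x_i$ lies on a sphere in $q_i+L$ of center $q_i$, where
$Y_\alpha\ni q_i\to p$, and $q_i=p$ in case (ii). We may assume that
$(x_i-q_i)/|x_i-q_i|\to w$. The tangent spaces of the spheres tend to the
real orthogonal complement $w^\perp$ of $w$ in $L$. By Whitney (b) we have
$w\in\TT$, and hence $\TT+w^\perp=\TT+L=\CC^n$. This proves the
transversality of $\partial K(q,\e)$ and $\partial K_0$. That of
$\partial K_b$ follows by compactness and Whitney (a).
\end{proof}

\section{An auxiliary result for subanalytic sets}

Let $P$ be a subanalytic subset of an open set $\Omega\subset\RR^N$. For
a compact subanalytic set $C\subset\Omega$, we denote by $\chi_P(C)$ the
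Euler characteristic of
\begin{equation}
\varinjlim_U H^*(U\cap P;\CC),
\end{equation}
where $U$ runs through the neighborhoods of $C$ in $\Omega$.

\begin{lemma}\label{lem-add}
The number $\chi_P(C)$ is well defined, the function
$x\longmapsto\chi_P(\{x\})$ is constructible, and
$\chi_P(C)=\int_C\chi_P(\{x\})\,d\chi$.
\end{lemma}

\begin{proof}
Triangulate $\Omega$ so that $P$ and $C$ are unions of open simplices.
After a barycentric subdivision, every simplex whose vertices are in $C$
lies in $C$. Let $U_\sigma$ be the open star of an open simplex $\sigma$,
and $U_C$ the union of the open stars of the vertices of $C$.

For $x\in\sigma$ and $0<s\leq1$, the map $y\longmapsto(1-s)x+sy$ on
$U_\sigma$ sends each open simplex into itself. Its images $U^s$ form a
basis of neighborhoods of $x$, and the inclusions
$U^s\cap P\subset U_\sigma\cap P$ are homotopy equivalences. Hence
$\chi_P(\{x\})=\chi(U_\sigma\cap P)$. Likewise we shrink $U_C$ towards
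$C$, by multiplying the barycentric coordinates at the vertices outside
$C$ by $s$ and rescaling the others. This gives
$\chi_P(C)=\chi(U_C\cap P)$.

The open stars of $k+1$ distinct vertices of $C$ intersect in $U_\sigma$
if the vertices span a $k$-simplex $\sigma$, and have empty intersection
otherwise. By Mayer-Vietoris we obtain
\begin{equation}
\chi(U_C\cap P)=\sum_{\sigma\subset C}(-1)^{\dim\sigma}
\chi(U_\sigma\cap P),
\end{equation}
which is the assertion.
\end{proof}

\section{Milnor fibers and Euler integrals}

The Thom condition enters only through the next lemma. We say that two
balls or spheres are close if they differ by a small translation and a
small change of radius.

\begin{lemma}\label{lem-thom}
Let $\Sigma$ be a closed ball or a sphere transversal to all strata.
Then there exists $\delta>0$ such that every $\Sigma'$ sufficiently close
to $\Sigma$ is transversal to $Z_t$ for $0<|t|\leq\delta$.
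\end{lemma}

\begin{proof}
Otherwise there are $\Sigma_i\to\Sigma$, $0\neq t_i\to0$ and points $x_i$
at which $\Sigma_i$ and $Z_{t_i}$ are not transversal. We may assume that
$x_i\to x\in\Sigma\cap Y_\alpha$ and $T_{x_i}Z_{t_i}\to\TT$. Then
$\TT+T_x\Sigma\neq\CC^n$, whereas $\TT\supset T_xY_\alpha$ by (T). This
contradicts the transversality of $\Sigma$ and $Y_\alpha$.
\end{proof}

Let $K$ be an admissible ball. By Lemma \ref{lem-thom} and Ehresmann's
theorem for manifolds with boundary, the sets $K'\cap Z_t$, with $K'$
close to $K$ and $0<|t|\leq\delta$, are the fibers of a fiber bundle.
Therefore the integer
\begin{equation}
e(K)=\chi(K\cap Z_t)\qquad(0<|t|\ll1)
\end{equation}
is well defined and locally constant in $K$. Now we set
\begin{equation}
P=\{(x,t)\in X\times\RR\mid t>0,\ x\in Z_t\},\qquad
\mu(x)=\chi_P(\{(x,0)\}).
\end{equation}
By Lemma \ref{lem-add}, $\mu$ is a subanalytically constructible function
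on $X$. It vanishes outside $Y$.

\begin{proposition}\label{prop-int}
For any admissible ball $K$ we have $e(K)=\int_K\mu\,d\chi$.
\end{proposition}

\begin{proof}
Take unitary affine coordinates $x=(u,v)$ such that
$K=\{u=0,\ |v|\leq\e\}$. The sets
\begin{equation}
N_\delta=\{|u|\leq\delta,\ |v|\leq\e+\delta,\ |t|\leq\delta\}
\qquad(0<\delta\ll1)
\end{equation}
form a basis of neighborhoods of $K\times\{0\}$ in $X\times\RR$. As we
have just seen, the map
\begin{equation}
(u,t)\colon N_\delta\cap P\longrightarrow\{|u|\leq\delta\}\times(0,\delta]
\end{equation}
is a fiber bundle, and its base is contractible. Its fiber over $(0,t)$
is $K\cap Z_t$ with a collar attached, since by Lemma \ref{lem-thom} the
function $|v|$ on $\{u=0\}\cap Z_t$ has no critical value in
$[\e,\e+\delta]$. So the inclusion of $K\cap Z_t$ in $N_\delta\cap P$ is
a homotopy equivalence whenever $0<t\leq\delta$. It follows that
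$\chi_P(K\times\{0\})=e(K)$, and we conclude by Lemma \ref{lem-add}.
\end{proof}

\begin{proposition}\label{prop-slice}
The function $\mu$ is constant on each stratum. For any normal slice $W$
at $p\in Y_\alpha$ we have $\mu(p)=\chi(M_{Y\cap W,p})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-whitney} (i) and the local constancy of $e$, the number
$e(K(q,\e))$ is independent of $q\in Y_\alpha$ near $p$ and of
$0<\e\leq\e_0$. Taking $q=p$, we see that it equals
$\chi(M_{Y\cap W,p})$. Fixing $q$ and taking $\e$ small, we see from
Proposition \ref{prop-int} and \eqref{eq-cone} that it equals $\mu(q)$.
As $Y_\alpha$ is connected, both assertions follow.
\end{proof}

\begin{proposition}\label{prop-link}
Let $W$ be a normal slice at $p\in Y_\alpha$ and
$H=\ell^{-1}(0)\subset W$ a generic hyperplane through $p$. Then for
$0<|b|\ll\e\ll1$ we have
\begin{equation}
\int_{K_b}\mu\,d\chi=\chi(M_{Y\cap H,p}).
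\end{equation}
\end{proposition}

\begin{proof}
Fix a small $\e>0$ and set $K=B(p;\e)\cap W$. Let $D\subset\CC$ be a
sufficiently small open disc around $0$, set $D^*=D\setminus\{0\}$ and
consider the proper map
\begin{equation}
\Phi=(\ell,t)\colon\{(x,t)\in K\times D^*\mid x\in Z_t,\ \ell(x)\in D\}
\longrightarrow D\times D^*.
\end{equation}
Its fiber over $(b,t)$ is $K_b\cap Z_t$. We apply Lemmas
\ref{lem-whitney} and \ref{lem-thom} to $K$, $\partial K$ and
$\partial K_0$. They show that the source is a manifold with boundary
whose interior is a complex manifold, and that the restriction of $\Phi$
to the boundary is a submersion. Hence the critical set of $\Phi$ is an
analytic subset of the interior and is proper over $D\times D^*$. By
Remmert's proper mapping theorem, its image $\Delta$ is an analytic subset
of $D\times D^*$.

For $0<t\ll1$ we have $(0,t)\notin\Delta$ by (G2). In particular
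$\Delta\neq D\times D^*$, so the complement of $\Delta$ is connected. By
Ehresmann's theorem, all fibers of $\Phi$ over this complement are
diffeomorphic. For $0<t\ll|b|\ll\e$ we have also $(b,t)\notin\Delta$,
since $K_b$ is admissible. Comparing the fibers over these two points, we
obtain $\chi(M_{Y\cap H,p})=e(K_b)$. It remains to apply Proposition
\ref{prop-int}.
\end{proof}

\section{Euler obstructions of complete intersections}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The function $\mu$ is constant on strata, and $\Eu_{\overline{Y_\beta}}$
is $1$ on $Y_\beta$ and $0$ outside $\overline{Y_\beta}$. By descending
induction on the dimension of strata, we can therefore write
\begin{equation}\label{eq-expand}
\mu=\sum_{\beta\in A}c_\beta\cdot\Eu_{\overline{Y_\beta}}
\qquad(c_\beta\in\mathbb{Z}),
\end{equation}
the sum being locally finite.

If $\dim Y_\beta=\dim Y$, then $c_\beta$ is the value of $\mu$ on
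$Y_\beta$. Since $Y$ is reduced, $f$ is a submersion at a general point
of $Y_\beta$, and the Milnor fiber in a normal slice there is a single
point. Thus $c_\beta=1$, and these strata together contribute $\Eu_Y$ to
\eqref{eq-expand}.

Now let $\alpha\in A'\cup\{\alpha_0\}$, where we set $p_{\alpha_0}=0$,
$W_{\alpha_0}=\CC^n$ and $H_{\alpha_0}=H$. Let $K_b$ be the ball
associated to $(p_\alpha,W_\alpha,H_\alpha)$. By \eqref{eq-rec} and
Propositions \ref{prop-slice} and \ref{prop-link} we have
\begin{equation}
c_\alpha=\mu(p_\alpha)-\int_{K_b}\mu\,d\chi
=\chi(M_{Y\cap W_\alpha,p_\alpha})-\chi(M_{Y\cap H_\alpha,p_\alpha}).
\end{equation}
In particular $c_{\alpha_0}=\mu(0)-\chi(M_{Y\cap H,0})$. Evaluating
\eqref{eq-expand} at the origin, we get
\begin{equation}
\mu(0)=\Eu_Y(0)+\sum_{\alpha\in A'}c_\alpha\cdot
\Eu_{\overline{Y_\alpha}}(0)+\mu(0)-\chi(M_{Y\cap H,0}).
\end{equation}
Cancelling $\mu(0)$ gives the formula.
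\end{proof}

\begin{remark}
Condition (T) can be achieved as soon as $a\neq0$ and $ta$ is a regular
value of $f$ for $0<|t|\ll1$. Indeed, near $Y$ the variety
$Z=f^{-1}(\CC a)$ is then smooth outside $Y$, so it has a Whitney
stratification in which the components of $Z\setminus Y$ are strata. By
\cite[Th\'eor\`eme 4.2.1]{BMM94}, such a stratification satisfies Thom's
condition for the function $t$, and hence (T). So Theorem \ref{thm-main}
applies also to the map of \cite[Example 4.8]{FT26}, which satisfies the
Thom condition of that paper in no direction. For $d=1$ we have $Z=X$ and
every Whitney stratification of $Y$ satisfies (T).
\end{remark}

\begin{remark}
We used $f$ only through the family $Z_t$. Let $D$ be a disc around $0$
and $Z\subset X\times D$ an analytic subspace, flat over $D$, whose fibers
$Z_t$ are smooth for $t\neq0$ and whose special fiber $Y$ is reduced and
of pure dimension $\geq1$. Assume the second half of (T). By flatness,
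$Z\longrightarrow D$ is a submersion of manifolds at the smooth points of
$Y$, so again $c_\beta=1$ for the open strata. The rest of the proof is
unchanged. Thus Theorem \ref{thm-main} holds for smoothable varieties,
whether or not they are complete intersections.
\end{remark}

\end{document}
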